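\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\textsf{T}}}

\begin{document}
\title{MDS Codes and Singleton-Optimal Batched Network Codes With Linear-Time Encoding and Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batched sparse (BATS) codes carry $K$ packets across a lossy network in batches of size $M$. No code can be decoded before the ranks of the received batches add up to $K$. Known codes either need more than this or have a cost per symbol that grows with $K$. We show that for long packets this tradeoff can be avoided entirely. Over every finite field, we construct a batched code that is decodable from \emph{every} sequence of transfer matrices of total rank $K$, and whose encoding and decoding times are linear in the amount of transmitted data for fixed $M$. The packet length is polynomial in the code length. For $M=1$ this gives binary maximum distance separable (MDS) array codes of all lengths and dimensions that are encoded, and decoded from every correctable erasure pattern, with an absolute constant number of XORs per coded bit. The main tool applies to any Tanner graph: after random shifts are placed on its edges, belief propagation (BP) succeeds with high probability whenever maximum-likelihood (ML) decoding of the unshifted code does. Finite-length ML bounds for precoded BATS codes thus become BP bounds, at a rate loss that vanishes with the packet length.
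\end{abstract}

\begin{IEEEkeywords}
Batched sparse codes, MDS codes, sum-rank metric, belief propagation, maximum likelihood, linear-time decoding.
\end{IEEEkeywords}

\section{Introduction}
A batched sparse (BATS) code \cite{BATS} turns $K$ input packets into batches of $M$ packets, and the network nodes form linear combinations only within a batch. The destination sees the $i$-th batch through a transfer matrix ${\bf H}_i$, which gives it $\rk({\bf H}_i)$ independent equations. Decoding therefore requires
\begin{equation}\label{eq:rank}
\sum_i \rk({\bf H}_i)\ge K .
\end{equation}
The purpose of the outer code is to come close to (\ref{eq:rank}) at low cost.

Existing designs compromise between these two aims. Belief propagation (BP) is cheap, but it needs a considerable surplus at finite length \cite{FL,PBNC}, and its degree distribution must be matched to the rank distribution of the network. For $M=16$, the single degree distribution computed in \cite{BATS} for all rank distributions guarantees about $53\%$ of capacity. Maximum-likelihood (ML) decoding needs less surplus, but involves Gaussian elimination.

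Zhu, Yang, Jiang, and Zhao \cite{Zhu} bounded the error probability of both decoders for BATS codes with a low-density parity-check (LDPC) precode. They observed that minimizing their ML bound leads to a dense code, and they optimized the BP bound under a constraint on the ML bound instead. They left open the design of codes that work well over many channels.

Behind this work lies a basic question. Can one code be decodable whenever (\ref{eq:rank}) holds and still cost no more, in order, than BP? Already for $M=1$ this asks for maximum distance separable (MDS) codes with linear-time encoding and erasure decoding. We give a positive answer for every $M$ and every field, for packets of polynomial length.

\subsection{Related Works}
Linear-time erasure codes are known when a surplus is allowed. Raptor codes \cite{Raptor} decode from $(1+\epsilon)K$ random packets. The near-MDS codes of Alon and Luby \cite{AL} and of Guruswami and Indyk \cite{GI} give worst-case guarantees with an $\epsilon$ loss. In these constructions the cost per symbol is unbounded as $\epsilon\to0$. The ensembles in \cite{PSU,SKS} have bounded cost, but their guarantees are asymptotic and concern random erasures.

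Codes that need no surplus are also known. Reed--Solomon codes of length $n$ can be encoded and erasure-decoded with $O(\log n)$ field operations per symbol \cite{LCH}. With $r$ parity symbols, about $\log_2 r$ XORs per bit suffice for long codes \cite{YLHL}. For $M>1$, Gabidulin codes \cite{Gab} and linearized Reed--Solomon codes \cite{MK} are decodable whenever (\ref{eq:rank}) holds. We know of no earlier family that meets (\ref{eq:rank}) for every reception and has bounded encoding and decoding cost per symbol as both the dimension and the redundancy grow, whatever the packet length.

Our construction draws on two further lines of work. The first is shift-and-add coding. The zigzag-decodable codes of Sung and Gong \cite{SG} recover the data from any $K$ slightly lengthened packets by substitution, but their parity packets have degree $K$. Nozaki \cite{Noz} showed that shifts improve the peeling performance of fountain codes. Shifting is a form of spatial coupling, which is known to raise asymptotic BP thresholds toward those of optimal decoding \cite{KRU}. Theorem~\ref{thm:bp} below is a finite-length statement of this kind for individual graphs.

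The second is Valiant's discovery of superconcentrators of linear size \cite{Val}. Over a large field, they give \emph{encoding} circuits for MDS codes with linearly many field operations; see, e.g., \cite{Li}. What has been missing is a way to invert such circuits equally cheaply.

We also use the isolation lemma \cite{MVV}, the exchange argument of weighted matroid intersection \cite[Ch.~41]{Sch}, the idea of inactivation \cite{SL}, and additive low-rank preconditioning \cite{CEK}. The connection between network codes and matroid intersection appears in \cite{HKM}.

\subsection{Summary of Results}
A conventional BATS code treats all positions of a packet alike. Our outer codes mix different positions, and the network is left unchanged.

The first result concerns an arbitrary Tanner graph with $E$ edges. Shift the packet on each edge by a random number of positions smaller than $W$. If ML decoding succeeds without shifts, then BP succeeds with shifts, except with probability $E/W$. No symbol is inactivated, and packets grow by fewer than $W$ symbols.

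The second and main result removes both the failure probability and the growth of the packets. We construct a code that is decodable for all transfer matrices satisfying (\ref{eq:rank}), including those chosen by an adversary who knows the code. Encoding takes $O(1)$ operations per coded symbol. Decoding takes $O(1)$ operations per transmitted symbol, plus $O(M)$ per input symbol to undo the transfer matrices. The code is universal, and its error probability on a random network is the least possible at every finite $K$.

The price is the packet length, which is a polynomial of high degree in the code length. The construction is randomized, but the resulting encoder and decoder are deterministic.

\subsection{Paper Organization}
Section~\ref{sec:pre} defines the model. Section~\ref{sec:main} states the two theorems and outlines their proofs. Section~\ref{sec:app} applies them to BATS codes, MDS codes, and error correction, and Section~\ref{sec:con} concludes. The appendices contain the full proofs.

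\subsection{Notations}
We write $[i:j]=\{i,\ldots,j\}$, and $\F_q$ for the field of order $q$. The rank and transpose of ${\bf A}$ are $\rk({\bf A})$ and ${\bf A}^\tr$. For a polynomial $v$, the coefficient of $x^t$ is $v[t]$, with $v[t]=0$ for $t<0$. All constants hidden in $O(\cdot)$ are absolute.

\section{Preliminaries}\label{sec:pre}
\subsection{Batched Codes}
A \emph{packet} is a column of $T$ \emph{symbols} from $\F_q$, which we identify with a polynomial of degree less than $T$. A \emph{batched code} is an $\F_q$-linear map from $K$ packets to $n$ batches ${\bf X}_1,\ldots,{\bf X}_n\in\F_q^{T\times M}$, where $1\le K\le nM$. The destination knows the $M$-row matrices ${\bf H}_i$ over $\F_q$ and receives
\[
{\bf Y}_i={\bf X}_i{\bf H}_i .
\]
Dependent packets of a batch are discarded on arrival, so each ${\bf H}_i$ has full column rank. A lost batch has no columns.

\begin{definition}
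A batched code is \emph{Singleton-optimal} if the ${\bf Y}_i$ determine the input packets for all ${\bf H}_1,\ldots,{\bf H}_n$ satisfying (\ref{eq:rank}).
\end{definition}

Equivalently, $\sum_i\rk({\bf X}_i)\ge nM-K+1$ for every nonzero input, which is the Singleton bound of the sum-rank metric. For $M=1$, these are the MDS array codes.

An \emph{operation} is an addition or a multiplication in $\F_q$. \emph{Time} refers to a random-access machine on which operations and address manipulations have unit cost. It includes all work done on the transfer matrices.

\subsection{Tanner Graphs With Shifts}
A Tanner graph has variable nodes (VNs) $1,\ldots,N$, which hold packets $v_1,\ldots,v_N$, and a set of check nodes (CNs). CN $c$ has an edge set ${\cal E}_c$ and a matrix ${\bf Q}_c$ over $\F_q$ with $r_c$ columns and with rows indexed by ${\cal E}_c$. The VN of edge $e$ is $\nu(e)$, and parallel edges are allowed. Given \emph{shifts} $w_e\in[0:W-1]$, CN $c$ imposes the equation
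\begin{equation}\label{eq:check}
\big(x^{w_e}v_{\nu(e)}\big)_{e\in{\cal E}_c}\,{\bf Q}_c={\bf y}_c ,
\end{equation}
where ${\bf y}_c$ is a known row of $r_c$ polynomials.

With all shifts zero, this covers the joint graph of a precoded BATS code in \cite{Zhu}. For a batch, ${\bf Q}_c$ is the product of the generator matrix and the transfer matrix. For a parity check, ${\bf Q}_c$ is one column and ${\bf y}_c=0$. We put
\[
E=\sum_c|{\cal E}_c|,\qquad \kappa=\sum_c r_c|{\cal E}_c| .
\]
Evaluating the left-hand sides of (\ref{eq:check}) directly takes $O(\kappa T)$ operations.

\begin{definition}
A \emph{transversal} is a set ${\cal B}$ of edges, exactly one at each VN, such that for every $c$ the rows of ${\bf Q}_c$ indexed by ${\cal B}\cap{\cal E}_c$ are linearly independent. Its \emph{weight} is $w({\cal B})=\sum_{e\in{\cal B}}w_e$. A graph is \emph{square} if $\sum_c r_c=N$. A square graph is \emph{isolated} if it has a unique transversal of minimum weight.
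\end{definition}

In a square graph, every transversal has exactly $r_c$ edges at CN $c$.

\subsection{BP Decoding}
Comparing coefficients of $x^t$ in (\ref{eq:check}) gives $r_c$ scalar equations, called the \emph{local system} $(c,t)$. The BP decoder repeatedly recovers a symbol that is determined by one local system together with the symbols already known. This is the usual erasure rule at a generalized CN. The version in \cite{BATS,Zhu} is more restrictive, since it waits until all unknowns of a local system are determined.

\subsection{Superconcentrators}
A $K$-\emph{superconcentrator} is a directed acyclic graph with $K$ inputs of in-degree zero and $K$ other vertices, the outputs, of out-degree zero. For every $k$, any $k$ inputs must be joined to any $k$ outputs by $k$ vertex-disjoint paths. There are $K$-superconcentrators with $O(K)$ vertices and arcs \cite{Val}, and they can be constructed in polynomial time \cite{GG}.

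\section{Performance Guarantees for BP and ML Decoding}\label{sec:main}
Theorem~\ref{thm:bp} treats a given graph and a given reception. Theorem~\ref{thm:main} provides one code for all receptions.

\begin{theorem}\label{thm:bp}
Fix a Tanner graph and its matrices ${\bf Q}_c$.
\begin{enumerate}
\item If there is no transversal, then the unshifted system is not uniquely solvable. This remains so if the factors $x^{w_e}$ are replaced by arbitrary elements of an extension field.
\item If there is a transversal, choose the shifts independently and uniformly from $[0:W-1]$. With probability at least $1-E/W$, the following holds for every $T$: BP recovers all packets from (\ref{eq:check}), and it can be scheduled to use at most $2\kappa T$ operations on symbols.
\end{enumerate}
\end{theorem}
\begin{proof}
Appendix~\ref{app:bp} gives the details, which we outline here. After discarding surplus equations, the graph is square, and random shifts make it isolated. The lightest transversal assigns one equation to each VN. This equation expresses each symbol of the VN through symbols at shifted positions. A circular dependence would produce a second transversal that is no heavier. Hence the symbols can be computed one at a time.
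\end{proof}

Define the size parameter
\[
\Lambda=\max\big\{16,\ n\big(M^2\lceil\log_2q\rceil+1\big)\big\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ with the following property. For every prime power $q$, all $n$, $M$, and $K\le nM$, and every $T\ge\Lambda^\gamma$, there is a Singleton-optimal batched code such that, for every $n'\le n$:
\begin{enumerate}
\item The first $n'$ batches are encoded in time $O(T(K+n'M))$.
\item For all transfer matrices with $\sum_{i\le n'}\rk({\bf H}_i)\ge K$, the input is recovered from ${\bf Y}_1,\ldots,{\bf Y}_{n'}$ in time $O(T(n'M+KM))$.
\end{enumerate}
A randomized algorithm with expected running time $\Lambda^{O(1)}$ outputs such a code with probability at least $1-3\Lambda^{-2}$.
\end{theorem}
\begin{proof}
The full argument is in Appendix~\ref{app:main}. It has three steps. First, we take shifts modulo a sparse irreducible polynomial. Packets then keep their length, and an isolated graph is solved in two substitution passes.

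Second, we encode along superconcentrators. Every reception satisfying (\ref{eq:rank}) then has a transversal, so each fixed reception is decodable for most shifts.

Third, we divide each packet into polynomially many layers with independent shifts. No reception defeats more than a few layers. A coupling of low rank between the layers restores unique solvability for all receptions, and it is small enough to be handled by dense linear algebra.
\end{proof}

\begin{remark}
The parameter $n$ is only a horizon. Batches are produced on demand, and the cost depends on the number $n'$ actually sent. The code is thus rateless up to $n$ batches.
\end{remark}

\begin{remark}
With exponentially long packets, neither random shifts nor layers are needed. Give the arcs in Appendix~\ref{app:layer} the shifts $1,2,4,\ldots$. Distinct sets of arcs then have distinct weights, so Lemmas~\ref{lem:field} and~\ref{lem:pattern} apply to every reception, with packet length $2^{O(nM)}$.
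\end{remark}

\begin{example}
Let $q=K=M=2$. Send the batches $(v_1,v_2)$ and $(v_1,xv_2)$, and let both transfer matrices be $(1,1)^\tr$. The destination receives $y_1=v_1+v_2$ and $y_2=v_1+xv_2$. Without the shift, even ML decoding would fail. There are two transversals, of weights $0$ and $1$. The lighter one assigns $y_2$ to $v_1$ and $y_1$ to $v_2$, which gives the recursion
\[
v_1[t]=y_2[t]+v_2[t-1],\qquad v_2[t]=y_1[t]+v_1[t].
\]
\end{example}

\section{Applications}\label{sec:app}
\subsection{Error Probability of Batched Codes}
\begin{corollary}\label{cor:bats}
Consider a random LDPC-precoded BATS code with $N$ intermediate packets, precode column weight $\mathtt{l}$, and $n$ batches of mean degree $\bar\Psi$. Let $P_{\textsf E}^{\rm ML}$ be its ML error probability. With independent uniform shifts from $[0:W-1]$ on all edges, chosen independently of the transfer matrices, its BP error probability satisfies
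\[
P_{\textsf E}^{\rm BP}\le P_{\textsf E}^{\rm ML}+\frac{N\mathtt{l}+n\bar\Psi}{W}.
\]
\end{corollary}
\begin{proof}
Condition on the graph and the transfer matrices. If unshifted ML decoding succeeds, a transversal exists by part 1 of Theorem~\ref{thm:bp}. Apply part 2 and average $E$.
\end{proof}

In particular, the ML bound of \cite[Theorem 2]{Zhu}, plus this additive term, bounds BP decoding of the shifted ensemble. The transmitted packets have at most $T+W$ symbols. A precode with $N_c$ checks leaves at least $(N-N_c)T-N_cW$ information symbols. For a fixed precode rate, the relative rate loss is therefore of order $W/T$.

\begin{corollary}
For every joint distribution of ${\bf H}_1,\ldots,{\bf H}_n$, the code of Theorem~\ref{thm:main} fails to determine its input with probability exactly
$\Pr\{\sum_i\rk({\bf H}_i)<K\}$.
\end{corollary}
\begin{proof}
Decoding succeeds whenever (\ref{eq:rank}) holds. Otherwise there are fewer than $KT$ scalar equations.
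\end{proof}

This probability is the lower bound for all batched codes in \cite[Lemma 1]{PBNC}. One code attains it for all rank distributions simultaneously.

\subsection{MDS Codes}
\begin{corollary}
There is an absolute constant $\gamma'$ such that, for all $n\ge2$, $K\le n$, and $T\ge n^{\gamma'}$, there is a systematic binary MDS array code with $n$ packets of $T$ bits, $K$ of which carry the data. Encoding, and recovery of the whole codeword from any $K$ packets, take $O(nT)$ XORs and time $O(nT)$.
\end{corollary}
\begin{proof}
Take $q=2$ and $M=1$ in Theorem~\ref{thm:main}. For systematic encoding, regard the data as the first $K$ coded packets, decode, and encode the result.
\end{proof}

\subsection{Error Correction}
With much longer packets, the same code corrects injected errors up to the Singleton bound.

\begin{corollary}
Suppose that ${\bf Y}_i={\bf X}_i{\bf H}_i+{\bf Z}_i$ for $i\le n'$, where the unknown matrices ${\bf Z}_i$ satisfy
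\[
2\sum_i\rk({\bf Z}_i)\le\sum_i\rk({\bf H}_i)-K .
\]
The code of Theorem~\ref{thm:main} can then be decoded in time $O(Tn'M^2)+2^{O(\Lambda)}$.
\end{corollary}
\begin{proof}
Put $r_i=\rk({\bf H}_i)$, $R=\sum_i r_i$, and $\tau=\lfloor(R-K)/2\rfloor$. The code consists of independently encoded segments of length $\Lambda^{O(1)}$; see Appendix~\ref{app:cost}.

A \emph{trial} is a tuple of subspaces $J_i\subset\F_q^{r_i}$ of total codimension at most $\tau$. To run it on a segment, decode from the received combinations ${\bf Y}_i{\bf j}$ with ${\bf j}\in J_i$, encode again, and test agreement on all these combinations. A trial that passes gives the correct segment. Indeed, its answer agrees with the truth on the spaces $J_i\cap\ker{\bf Z}_i$, whose total dimension is at least $R-2\tau\ge K$. The trial $(\ker{\bf Z}_i)_i$ always passes.

Process the segments in order, letting $J_i$ be the common kernel of the errors found so far in batch $i$. This space contains $\ker{\bf Z}_i$. If the current trial fails, search through all trials, of which there are at most $2^\Lambda$, and compute the error of the segment. Some $J_i$ then shrinks, so this happens at most $\tau$ times. Between such events the same decoding circuit is reused.
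\end{proof}

\section{Conclusion}\label{sec:con}
For packets of polynomial length, the rank condition (\ref{eq:rank}) is sufficient for linear-time decoding, over every field and for every reception. In particular, exact MDS codes can be encoded and erasure-decoded at constant cost per bit. The underlying fact is that shifts make a sparse linear system as cheap to solve as to evaluate. The same fact brings BP decoding of precoded BATS codes up to their ML performance.

The packet length in Theorem~\ref{thm:main} is far from practical, and we have not optimized it. The results give no improvement for packets of one symbol. Three questions remain open: the least packet length that permits linear-time MDS codes, a deterministic construction with polynomial packet length, and linear-time error correction with polynomial packet length.

\appendices
\section{Derivation of the Guarantee for BP Decoding}\label{app:bp}
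We first relate transversals to determinants, then show that an isolated graph is solved by substitution, and finally prove Theorem~\ref{thm:bp}.

\subsection{Transversals and Isolation}
Let ${\bf V}$ be the $N\times E$ incidence matrix of VNs and edges, and let ${\bf Q}$ be the block-diagonal matrix with blocks ${\bf Q}_c$. System (\ref{eq:check}) reads ${\bf v}{\bf A}={\bf y}$, where
\[
{\bf A}={\bf V}\,{\rm diag}(x^{w_e})\,{\bf Q}.
\]

\begin{lemma}\label{lem:det}
If there is no transversal, then ${\bf V}{\bf D}{\bf Q}$ has rank less than $N$ for every diagonal matrix ${\bf D}$ over an extension field. If the graph is isolated, then $\det{\bf A}$ is a nonzero polynomial of degree less than $NW$.
\end{lemma}
\begin{proof}
Expand an $N\times N$ minor by the Cauchy--Binet formula, as a sum over sets ${\cal B}$ of $N$ edges. The factor from ${\bf V}$ vanishes unless ${\cal B}$ has one edge at each VN. The factor from ${\bf Q}$ vanishes unless the rows indexed by ${\cal B}$ are independent. Only transversals contribute, which proves the first claim. In a square graph, each transversal contributes a nonzero multiple of $x^{w({\cal B})}$. The term of a unique lightest transversal cannot cancel.
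\end{proof}

\begin{lemma}[Isolation \cite{MVV}]\label{lem:iso}
Give $E$ elements independent uniform weights from $[0:W-1]$. A fixed nonempty family of subsets has a unique member of minimum weight with probability at least $1-E/W$.
\end{lemma}
\begin{proof}
If there are two minimizers, some element $e$ lies in exactly one of them. Given all other weights, at most one value of $w_e$ makes the lightest set containing $e$ tie with the lightest set avoiding $e$. Take a union bound over $e$.
\end{proof}

\subsection{Substitution in an Isolated Graph}
Let ${\cal B}$ be the lightest transversal of an isolated graph. For each $c$, the rows of ${\bf Q}_c$ indexed by ${\cal B}\cap{\cal E}_c$ form an invertible matrix. Multiply (\ref{eq:check}) on the right by its inverse. This turns ${\bf Q}$ into a block-diagonal matrix ${\bf R}$ whose columns are indexed by ${\cal B}$ and whose rows in ${\cal B}$ form the identity. Write $y'_b$ for the new right-hand sides. For $b\in{\cal B}$, the coefficient of $x^{t+w_b}$ gives
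\begin{multline}\label{eq:rec}
v_{\nu(b)}[t]=y'_b[t+w_b]\\
-\sum_{e\notin{\cal B}}{\bf R}[e,b]\,v_{\nu(e)}[t-(w_e-w_b)] .
\end{multline}

Define the \emph{dependency graph} on the VNs as follows. For each $e\notin{\cal B}$ and $b\in{\cal B}$ with ${\bf R}[e,b]\ne0$, there is an arc $(e,b)$ from $\nu(e)$ to $\nu(b)$, of length $w_e-w_b$.

\begin{lemma}\label{lem:cycle}
Every directed cycle of the dependency graph, including every loop, has positive length.
\end{lemma}
\begin{proof}
Suppose not. Among the cycles of nonpositive length, take one with the fewest arcs, say $(e_1,b_1),\ldots,(e_k,b_k)$. It is simple, so the $\nu(e_i)$ and the $\nu(b_i)$ each list its $k$ vertices once. Its length is
\[
\lambda=\sum_i w_{e_i}-\sum_i w_{b_i}\le0 .
\]

Replace $b_1,\ldots,b_k$ in ${\cal B}$ by $e_1,\ldots,e_k$. The new set has one edge at each VN, differs from ${\cal B}$, and is no heavier. It is therefore not a transversal, and its rows in ${\bf R}$ are dependent. Since the rows in ${\cal B}$ form the identity, the $k\times k$ matrix $({\bf R}[e_i,b_j])_{i,j}$ is singular. Its diagonal entries are nonzero. Hence there is a permutation $\sigma$, other than the identity, with ${\bf R}[e_i,b_{\sigma(i)}]\ne0$ for all $i$.

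Consider the $2k$ arcs $(e_i,b_i)$ and $(e_i,b_{\sigma(i)})$, counted with multiplicity. Each of the $k$ vertices has in-degree and out-degree two, and the total length is $2\lambda$. Choose $i$ with $\sigma(i)\ne i$. The arc $(e_i,b_{\sigma(i)})$ does not lead to the successor of $\nu(e_i)$ on the original cycle. Together with a possibly empty part of that cycle, it forms a cycle with fewer than $k$ arcs.

Remove this short cycle. In-degrees still equal out-degrees, so the remaining arcs decompose into simple cycles. Fewer than $2k$ arcs remain, so at most one of these cycles has $k$ arcs. Such a cycle uses every $e_i$ and every $b_i$ once and has length $\lambda$.

Thus the cycles with fewer than $k$ arcs, including the removed one, have total length $\lambda$ or $2\lambda$. One of them has nonpositive length, contradicting the choice of $k$.
\end{proof}

\begin{lemma}\label{lem:peel}
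In an isolated graph, the $NT$ symbols can be ordered so that (\ref{eq:rec}) computes each of them from ${\bf y}$ and earlier symbols. This takes at most $2\kappa T$ operations.
\end{lemma}
\begin{proof}
Coefficients with an index outside $[0:T-1]$ are zero. Along each dependence in (\ref{eq:rec}), the index increases by the length of the corresponding arc. A circular dependence among symbols would therefore give a closed walk of length zero in the dependency graph. Lemma~\ref{lem:cycle} excludes this, so a topological order exists.

For $b\in{\cal E}_c$, the right-hand side of (\ref{eq:rec}) is a linear combination of $r_c$ symbols of ${\bf y}_c$ and at most $|{\cal E}_c|-r_c$ earlier symbols. It costs at most $2|{\cal E}_c|$ operations. There are $r_cT$ such steps at CN $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bp}}
Part 1 follows from Lemma~\ref{lem:det}. For part 2, fix a transversal ${\cal B}_0$ before the shifts are drawn. At each CN, keep $|{\cal B}_0\cap{\cal E}_c|$ columns on which the rows indexed by ${\cal B}_0\cap{\cal E}_c$ are independent. The resulting graph is square and has a transversal. By Lemma~\ref{lem:iso}, it is isolated with probability at least $1-E/W$.

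In that event Lemma~\ref{lem:peel} applies for every $T$. Equation (\ref{eq:rec}) is a linear combination of the equations of the single local system $(c,t+w_b)$, so each substitution is a BP step. \hfill$\square$

\section{Derivation of the Singleton-Optimal Code}\label{app:main}
This appendix proves Theorem~\ref{thm:main}. We remove the growth of the packets, construct one layer, couple the layers, and bound the cost.

\subsection{Shifts Modulo a Sparse Polynomial}
Choose $\ell\in\{3,5\}$ different from the characteristic, so that $\ell$ divides $q^4-1$. Choose $\alpha\in\F_{q^4}\setminus\F_{q^2}$ that is not an $\ell$-th power in $\F_{q^4}$. A random element qualifies with probability at least $2/3-1/4$. Let $g$ be its minimal polynomial over $\F_q$.

For an odd prime $\ell$, the binomial $x^{\ell^k}-\alpha$ is irreducible over any field containing $\alpha$ in which $\alpha$ is not an $\ell$-th power \cite[Ch.~VI, Theorem 9.1]{Lang}. Its roots thus have degree $4\ell^k$ over $\F_q$, and
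\[
f(x)=g(x^{\ell^k})
\]
is irreducible over $\F_q$, of degree $T_0=4\ell^k$. It has at most five terms, and $\deg(f-x^{T_0})\le3T_0/4$. Put $\F=\F_q[x]/(f)$.

Suppose that $w<W\le T_0/4$ and $\deg v<T_0$. Let $h$ be the quotient of $x^wv$ by $x^{T_0}$. Then
\begin{equation}\label{eq:carry}
x^wv\bmod f=x^wv-fh ,
\end{equation}
because the right-hand side has degree less than $T_0$. The polynomial $h$ is read off from the highest $W$ coefficients of $v$. In particular, multiplication by $x^w$ in $\F$ costs $O(T_0)$. A general multiplication in $\F$ costs $O(T_0\log^2T_0)$, by \cite{CK} followed by long division by $f$.

We use the following form of inactivation twice.

\begin{lemma}\label{lem:two}
Let $\Phi({\bf y},{\bf a})$ and $\rho({\bf y},{\bf a})$ be linear maps over a field, where ${\bf a}$ has $m$ coordinates. Suppose that for each ${\bf y}$ there is exactly one ${\bf a}={\bf a}({\bf y})$ with $\rho({\bf y},{\bf a})=0$. Then $\Phi({\bf y},{\bf a}({\bf y}))$ is computed by one evaluation of $\rho$, one product with a fixed $m\times m$ matrix, and one evaluation of $\Phi$.
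\end{lemma}
\begin{proof}
The map ${\bf a}\mapsto\rho(0,{\bf a})$ is injective, so some $m$ of its output coordinates form an invertible map. Solve $\rho(0,{\bf a})=-\rho({\bf y},0)$ on these coordinates.
\end{proof}

\begin{lemma}\label{lem:field}
Let a graph with $N$ VNs be isolated, with $W\ge4$ and $T_0\ge NW^2$. Over $\F$, system (\ref{eq:check}) has a unique solution for every right-hand side. It is computed by a circuit of $O(\kappa T_0)$ operations.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:det}, $\det{\bf A}$ is nonzero modulo $f$. This gives existence and uniqueness.

Let ${\bf a}\in\F_q^{NW}$ be a guess for the highest $W$ coefficients of all VNs. It determines guesses $h_e$ for the polynomials $h$ in (\ref{eq:carry}). Let $\Phi({\bf y},{\bf a})$ be the output of the substitutions of Lemma~\ref{lem:peel}, run with packet length $T_0$ and right-hand sides
\[
{\bf y}_c+f\cdot(h_e)_{e\in{\cal E}_c}{\bf Q}_c .
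\]
If ${\bf a}$ is correct, the true solution satisfies (\ref{eq:check}) with these right-hand sides as an identity of polynomials. Then $\Phi$ returns it.

Let $\rho$ consist of $\Phi{\bf A}-{\bf y}$, computed over $\F$, and of the difference between the highest $W$ coefficients of $\Phi$ and ${\bf a}$. Then $\rho=0$ exactly when ${\bf a}$ is correct. Both maps are $\F_q$-linear and cost $O(\kappa T_0)$. Lemma~\ref{lem:two} adds $O(N^2W^2)$ operations, and $N^2W^2\le NT_0\le\kappa T_0$.
\end{proof}

\subsection{One Layer}\label{app:layer}
Take $\lceil nM/K\rceil$ copies of a linear-size $K$-superconcentrator that share their inputs and are otherwise disjoint. Number the outputs copy by copy, and divide the first $nM$ of them into $n$ consecutive batches. The resulting graph has $N_0=O(nM)$ vertices and $E_0=O(nM)$ arcs.

Give each arc a shift in $[0:W-1]$. Place ${\bf u}\in\F^K$ on the inputs, and at every other vertex $z$ compute, in $\F$,
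\begin{equation}\label{eq:vertex}
v_z=\sum_{\text{arcs }e=(z',z)}x^{w_e}v_{z'} .
\end{equation}
The first $nM$ outputs form a vector ${\bf u}{\bf G}$, with ${\bf G}\in\F^{K\times nM}$. The first $n'$ batches involve only $\lceil n'M/K\rceil$ copies, and they cost $O(T_0(K+n'M))$ operations.

A \emph{pattern} is a block-diagonal matrix ${\bf H}={\rm diag}({\bf H}_1,\ldots,{\bf H}_n)$, where ${\bf H}_i\in\F_q^{M\times r_i}$ has rank $r_i$ and $\sum_ir_i=K$. Every reception satisfying (\ref{eq:rank}) becomes a pattern when surplus packets are discarded. The number of patterns is at most
\begin{equation}\label{eq:count}
\Big(\sum_{r=0}^Mq^{Mr}\Big)^n\le\big(2q^{M^2}\big)^n\le2^\Lambda .
\end{equation}

For a pattern, let $n'$ be the last index with $r_{n'}>0$, and form the following Tanner graph. Its VNs are the vertices of the first $\lceil n'M/K\rceil$ copies. Each non-input vertex $z$ has a CN expressing (\ref{eq:vertex}). This CN has one edge for each arc entering $z$, and one unshifted edge to $z$ itself, called the \emph{own edge} of $z$. Each batch with $r_i>0$ has a CN with matrix ${\bf H}_i$ and unshifted edges to its $M$ outputs. This graph is square. Since $K\le n'M$, it has
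\begin{equation}\label{eq:kappa}
\kappa=O(n'M+KM).
\end{equation}

\begin{lemma}\label{lem:pattern}
The Tanner graph of every pattern has a transversal, and each transversal is determined by the arcs it contains. With independent uniform shifts on the arcs, the graph of a fixed pattern is isolated with probability at least $1-E_0/W$.
\end{lemma}
\begin{proof}
In batch $i$, select $r_i$ outputs whose rows in ${\bf H}_i$ are independent. Suppose that $k_j$ selected outputs lie in copy $j$. Since $\sum_jk_j=K$, we can partition the inputs into sets of sizes $k_j$ and join the $j$-th set to the selected outputs of copy $j$. This gives $K$ vertex-disjoint paths, which cover all inputs.

At the last vertex of a path, choose its batch edge. At every other vertex of a path, choose the edge corresponding to the next arc. At each vertex outside the paths, choose its own edge. Every vertex CN then has exactly one chosen edge, with coefficient $\pm1$, and every batch CN has its selected outputs. This is a transversal.

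Every transversal has exactly one edge at each vertex CN. It therefore contains the own edge of $z$ if and only if it contains no arc entering $z$. It contains the batch edge of an output if and only if it omits the own edge of that output. Hence its arcs determine it. They also carry all of its weight, so Lemma~\ref{lem:iso} applies to the family of these arc sets.
\end{proof}

\subsection{Coupling the Layers}
Set
\[
S=\Lambda^6,\qquad P=28\Lambda^2,\qquad W=4SE_0,
\]
and let $T_0$ be the least number of the form $4\ell^k$ with $T_0\ge N_0W^2$. Then $\Lambda^{12}\le T_0=O(\Lambda^{15})$.

Draw $S$ independent sets of shifts, and let ${\bf G}_1,\ldots,{\bf G}_S$ be the resulting matrices. Call layer $s$ \emph{good} for a pattern if its Tanner graph is isolated, and \emph{bad} otherwise. For a good layer, Lemma~\ref{lem:field} shows that the $K\times K$ matrix ${\bf G}_s{\bf H}$ is invertible, and that its inverse can be applied with $O(\kappa T_0)$ operations.

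\begin{lemma}\label{lem:bad}
With probability at least $1-2^{-\Lambda}$, every pattern has fewer than $\Lambda$ bad layers.
\end{lemma}
\begin{proof}
For a fixed pattern, the probability of at least $\Lambda$ bad layers is at most
\[
\binom S\Lambda\Big(\frac{E_0}{W}\Big)^\Lambda\le4^{-\Lambda}.
\]
Take a union bound using (\ref{eq:count}).
\end{proof}

Next draw a zero-one matrix ${\bf C}$ of size $S\times P$. Divide its columns into $28$ groups of size $\Lambda^2$. In each row and each group, place a single one at an independent uniform position.

\begin{lemma}\label{lem:C}
With probability at least $1-2\Lambda^{-2}$, any $\Lambda$ or fewer rows of ${\bf C}$ are linearly independent over $\F$.
\end{lemma}
\begin{proof}
A minimal dependent set has $j\ge2$ rows, and no column contains exactly one nonzero entry in these rows. In each group, they therefore occupy at most $j/2$ columns. When the rows are exposed in order, at least $j/2$ of them must land in a column that is already occupied. For $j\le\Lambda$, the probability of this in one group is at most
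\[
2^j(j/\Lambda^2)^{j/2}\le(2\Lambda^{-1/2})^j\le\Lambda^{-j/4},
\]
where we used $\Lambda\ge16$. The groups are independent, and there are at most $\Lambda^{6j}$ sets of $j$ rows. The failure probability is at most $\sum_{j\ge2}\Lambda^{6j-7j}\le2\Lambda^{-2}$.
\end{proof}

Finally, draw a uniformly random $\F$-linear map $\Gamma:\F^{P\times K}\to\F^{P\times nM}$. We encode ${\bf U}\in\F^{S\times K}$, with rows ${\bf u}_s$, as
\begin{equation}\label{eq:code}
{\bf X}=\begin{pmatrix}{\bf u}_1{\bf G}_1\\ \vdots\\ {\bf u}_S{\bf G}_S\end{pmatrix}
+{\bf C}\,\Gamma({\bf C}^\tr{\bf U}).
\end{equation}
Each column of ${\bf U}$ and of ${\bf X}$ is a packet of $T^*=ST_0=O(\Lambda^{21})$ symbols. Since $\F_q\subset\F$, the destination receives
\begin{equation}\label{eq:recv}
{\bf Y}={\bf X}{\bf H}={\cal A}({\bf U})+{\bf C}\,\Gamma_{\bf H}({\bf C}^\tr{\bf U}),
\end{equation}
where ${\cal A}({\bf U})$ has rows ${\bf u}_s{\bf G}_s{\bf H}$ and $\Gamma_{\bf H}({\bf Z})=\Gamma({\bf Z}){\bf H}$.

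\begin{lemma}\label{lem:inv}
Assume the conclusions of Lemmas~\ref{lem:bad} and~\ref{lem:C}. With probability at least $1-2^{-\Lambda}$ over $\Gamma$, the map ${\bf U}\mapsto{\bf Y}$ is invertible for every pattern.
\end{lemma}
\begin{proof}
Fix a pattern. The determinant of (\ref{eq:recv}) is a polynomial of degree at most $SK$ in the entries of $\Gamma$. We show that it is nonzero.

Every element of $\ker{\cal A}$ is supported on the bad rows, and the corresponding rows of ${\bf C}$ are independent. Hence ${\bf U}\mapsto{\bf C}^\tr{\bf U}$ is injective on $\ker{\cal A}$. The same independence shows that the bad rows of ${\bf C}{\bf Z}$ take all possible values as ${\bf Z}$ ranges over $\F^{P\times K}$. The image of ${\cal A}$ contains all matrices supported on the good rows. Hence ${\bf Z}\mapsto{\bf C}{\bf Z}$ maps onto the cokernel of ${\cal A}$.

The kernel and the cokernel have the same dimension $d$. We can therefore choose an endomorphism $\Theta$ of $\F^{P\times K}$ such that $\Pi({\bf U})={\bf C}\,\Theta({\bf C}^\tr{\bf U})$ induces an isomorphism from the kernel to the cokernel. In suitable bases of the domain and the range, ${\cal A}={\rm diag}({\bf I},{\bf 0})$, and the lower right $d\times d$ block $\Pi_{22}$ of $\Pi$ is invertible. In these bases,
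\[
\det({\cal A}+\theta\Pi)=\theta^d\det\Pi_{22}+\text{higher powers of }\theta,
\]
which is a nonzero polynomial in $\theta$.

Choose ${\bf H}^+$ with ${\bf H}^+{\bf H}={\bf I}$. The specialization $\Gamma({\bf Z})=\theta\,\Theta({\bf Z}){\bf H}^+$ turns (\ref{eq:recv}) into ${\cal A}+\theta\Pi$. The determinant of (\ref{eq:recv}) is thus a nonzero polynomial. By the Schwartz--Zippel lemma, it vanishes with probability at most $SK/q^{T_0}\le4^{-\Lambda}$. A union bound using (\ref{eq:count}) finishes the proof.
\end{proof}

All three conclusions hold with probability at least
\[
1-2^{1-\Lambda}-2\Lambda^{-2}\ge1-3\Lambda^{-2}.
\]
Fix such an outcome. The code (\ref{eq:code}) is then Singleton-optimal.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:cost}
It remains to bound the cost. Since $\log T_0=O(\log\Lambda)$, one multiplication in $\F$ takes $O(\Lambda T_0)$ operations.

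\textit{Encoding:} For the first $n'$ batches, the $S$ layers take $O(T^*(K+n'M))$ operations. So do the products with ${\bf C}^\tr$ and ${\bf C}$, because ${\bf C}$ has $28S$ nonzero entries. The required columns of $\Gamma({\bf C}^\tr{\bf U})$ take $P^2Kn'M=O(\Lambda^5n'M)$ multiplications in $\F$, that is, $O(T^*n'M)$ operations.

\textit{Decoding:} Fix a pattern. Let ${\bf a}$ consist of a matrix ${\bf Z}\in\F^{P\times K}$ and of rows ${\bf u}_s$ for the bad layers. Define ${\bf U}=\Phi({\bf Y},{\bf a})$ by using these rows and, for every good layer,
\[
{\bf u}_s=({\bf Y}-{\bf C}{\bf Z})_s\,({\bf G}_s{\bf H})^{-1},
\]
where the subscript $s$ selects a row. Let $\rho({\bf Y},{\bf a})$ consist of ${\bf Z}-\Gamma_{\bf H}({\bf C}^\tr{\bf U})$ and of the bad rows of ${\bf Y}-{\cal A}({\bf U})-{\bf C}{\bf Z}$.

If $\rho=0$, then ${\bf U}$ solves (\ref{eq:recv}), and ${\bf a}$ is determined by ${\bf U}$. Conversely, the solution of (\ref{eq:recv}) gives a zero of $\rho$. By Lemma~\ref{lem:inv}, the hypothesis of Lemma~\ref{lem:two} holds over $\F$, with $m\le(P+\Lambda)K$.

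The good layers and the products with ${\bf C}$ and ${\bf C}^\tr$ cost $O(S\kappa T_0)$. The map $\Gamma_{\bf H}$, the bad rows, and the $m\times m$ matrix together take $O((P+\Lambda)^2K^2)=O(\Lambda^5K)$ multiplications in $\F$, that is, $O(T^*K)$ operations. By (\ref{eq:kappa}), the decoding circuit has size
\[
O(T^*(n'M+KM)).
\]

\textit{Constructing the circuit:} Transversals are the common bases of a partition matroid and a linear matroid. A lightest one is found in polynomial time by weighted matroid intersection \cite[Ch.~41]{Sch}. Its uniqueness is tested by forbidding each of its edges in turn. The substitution order is a topological sort. The matrices in Lemma~\ref{lem:two} are obtained by evaluating $\rho$ on unit vectors and applying Gaussian elimination. All objects have size $\Lambda^{O(1)}$, so the circuit is built from ${\bf H}$ in time $\Lambda^{O(1)}$.

\textit{General packet length:} For $T\ge T^*$, cut every packet into segments of length $T^*$ and one last segment of length $T'\in[T^*:2T^*-1]$. Encode each segment of length $T^*$ by (\ref{eq:code}). These segments see the same transfer matrices, so one decoding circuit serves them all.

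For the last segment use a Gabidulin code \cite{Gab}. Its generator matrix is $(\beta_j^{q^i})$, with $i\in[0:K-1]$ and $j\in[1:nM]$, where the $\beta_j\in\F_{q^{T'}}$ are linearly independent over $\F_q$. Its product with any pattern is the Moore matrix of $K$ independent elements and is therefore invertible. This segment costs time $\Lambda^{O(1)}$.

The encoding and decoding times are thus as stated, up to an additive term $\Lambda^{O(1)}$ that does not depend on $T$. For a sufficiently large absolute constant $\gamma$, the condition $T\ge\Lambda^\gamma$ ensures $T\ge T^*$ and absorbs this term. \hfill$\square$

\end{document}
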